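\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=black,linkcolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ca}{\mathcal A}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
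\newcommand{\ce}{\mathcal E}
\newcommand{\ch}{\mathcal H}
\newcommand{\cn}{\mathcal N}
\newcommand{\ct}{\mathcal T}
\newcommand{\SDH}{\mathcal{SDH}}
\newcommand{\DHa}{\mathcal{DH}}
\newcommand{\df}{\mathfrak d}
\newcommand{\bm}{\mathbf m}
\newcommand{\bh}{\mathbf h}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}

\begin{document}

\title[Semi-derived and periodic derived Hall algebras]{Semi-derived Ringel-Hall algebras and periodic derived Hall algebras beyond the hereditary case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $t$ be a positive integer and $\ca$ any abelian category over a finite field whose relative derived category $\cd_{\Z/t}(\ca)$ is Hom-finite. We construct the $\Z/t$-graded semi-derived Ringel-Hall algebra of $\ca$. For odd $t$ we prove that its extension by square roots is the tensor product of a quantum torus and a derived Hall algebra of $\cd_{\Z/t}(\ca)$, which extends the embedding theorem of Lin and Peng for hereditary categories. The multiplication formula of Xu and Chen can fail to be associative on $\cd_{\Z/t}(\ca)$ already in global dimension two. We replace it by a canonical multiplication, defined on every Hom-finite triangulated category with torsion Grothendieck group. For even $t$ we show that the corresponding embedding exists if and only if the Euler form of $\ca$ has zero radical on $K_0(\ca)\otimes\Q$.
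\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the work of Ringel \cite{R} and Green \cite{Gr}, the Hall algebra of the representations of a quiver over a finite field contains the positive part of a quantum group. The search for the whole quantum group led to Hall algebras of triangulated categories. To\"en \cite{T} and Xiao and Xu \cite{XX} defined derived Hall algebras under a finiteness condition which excludes periodic categories. Xu and Chen \cite{XC} then treated the categories satisfying $[t]\cong 1$ for an odd integer $t$.

A second line of work counts extensions of periodic complexes and inverts the acyclic ones. Bridgeland \cite{Br} did this for complexes of projectives. Gorsky introduced semi-derived Hall algebras for exact categories \cite{Gor13}, assuming enough projectives in the $\Z/2$-graded case, and for Frobenius categories \cite{Gor18}. Lu and Peng \cite{LuP} dispensed with projectives for hereditary abelian categories.

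Lin and Peng \cite{LinP} connected the two lines. For a hereditary abelian category $\ca$ they defined the semi-derived Ringel-Hall algebra $\SDH_{\Z/t}(\ca)$. For odd $t$ they embedded the Xu--Chen algebra of $\cd_{\Z/t}(\ca)$ in the algebra obtained by adjoining square roots of acyclic complexes \cite[Theorem 5.6]{LinP}. Zhang, Zhang and Zhu \cite{ZZZ}, building on \cite{Zh}, wrote such an embedding on basis elements. For $t=1$, Chen, Lin and Ruan \cite{CLR} obtained a tensor decomposition in which the derived Hall algebra is the part of degree zero. All these results require $\ca$ to be hereditary.

More recently, Gorsky and Haiden \cite{GH} defined Hall algebras of odd Calabi--Yau categories, and discussed extended Hall algebras of Verdier quotients following Gorsky. Chen, Ding and Xu \cite{CDX} attached a Hall algebra with a large Cartan part to every idempotent complete Hom-finite triangulated category. They compared it with known derived Hall algebras, with the semi-derived Hall algebras of Frobenius categories and, for root categories, with reduced Drinfeld doubles.

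In this paper we remove the hereditary hypothesis from the embedding theorem, and we treat all periods. Our only assumption is that $\cd_{\Z/t}(\ca)$ is Hom-finite, or equivalently that $\bigoplus_p\Ext^p_\ca(A,B)$ is finite-dimensional for all $A,B$. This covers coherent sheaves on smooth projective varieties of any dimension.

Neither of the two algebras in \cite{LinP} can be kept as it stands. The quotient-localization which defines $\SDH_{\Z/t}(\ca)$ there is the zero algebra whenever $\ca$ is not hereditary (Proposition \ref{collapse}). Also, for odd $t$ the shift $[t]$ changes the sign of the differential. We show that the formula of Xu and Chen is associative on $\cd_{\Z/t}(\ca)$ if and only if $X[t]\cong X$ for all $X$. For every odd $t$ and every finite field of odd order, this fails for an algebra of global dimension two (Theorem \ref{XCthm} and Example \ref{example}).

We therefore construct both algebras in the general setting. On the triangulated side, every Hom-finite triangulated category $\ct$ has a derived Hall algebra $\DHa(\ct)$ with minimal Cartan part, unique up to a twist. If $K_0(\ct)$ is torsion, then there is no Cartan part and no twist (Theorem \ref{minimal}). Our main result says that for odd $t$
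\[
\SDH_{\Z/t,\frac12}(\ca)\cong \T_{\frac12}\otimes\DHa(\cd_{\Z/t}(\ca))
\]
as algebras, where $\T_{\frac12}$ is the extended quantum torus (Theorem \ref{odd}). For hereditary $\ca$ the inclusion of the second factor is the embedding of Lin and Peng. For even $t$ we obtain a similar decomposition after adjoining all roots of the torus elements. Its second factor is $\DHa(\cd_{\Z/t}(\ca))$ when the Euler form has zero radical; otherwise no embedding of this kind exists (Theorem \ref{even}).

Two ingredients come from earlier work. The idea of counting extensions in the derived category and correcting by a relative Euler form is Gorsky's \cite{Gor13,GH}. The counting argument behind associativity and the rank identity (Lemma \ref{octa}, Proposition \ref{assoc} and Lemma \ref{recip}) are due to Chen, Ding and Xu \cite{CDX}, as is the method of removing Cartan elements by a twist and a central specialization. We include short proofs of these three statements in the form that we need, without idempotent completeness.

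Section \ref{finiteness} compares extensions of $\Z/t$-graded complexes with morphisms in the relative derived category. Section \ref{semi} defines the semi-derived Ringel-Hall algebra and relates it to that of \cite{LinP}. Derived Hall algebras and the Xu--Chen formula are studied in Section \ref{derived}, and the main result is proved in Section \ref{main}.

\section{Homological finiteness of $\Z/t$-graded complexes}\label{finiteness}

Throughout, $k$ is the field with $q$ elements, categories are essentially small and $k$-linear, and Hall algebras have real coefficients. We fix $t\geq1$ and an abelian category $\ca$ such that
\begin{equation}\label{F}
\dim_k\bigoplus_{p\geq0}\Ext^p_\ca(A,B)<\infty\qquad\text{for all }A,B\in\ca.
\end{equation}
The class of $A$ in $K_0(\ca)$ is $\widehat A$. We write the Euler form additively:
$\langle\widehat A,\widehat B\rangle=\sum_p(-1)^p\dim\Ext^p_\ca(A,B)$.

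\subsection{Categories of $\Z/t$-graded complexes}
Let $\cc=\cc_{\Z/t}(\ca)$ be the abelian category of complexes $M=(M^i,d^i)_{i\in\Z/t}$ over $\ca$. The \emph{relative derived category} $\cd=\cd_{\Z/t}(\ca)$ is the localization of the homotopy category of $\cc$ at the quasi-isomorphisms. It is triangulated, and $M[1]$ has components $M^{i+1}$ and differential $-d$. Thus $M[t]=(M^i,(-1)^td^i)$ and $M[2t]=M$. A short exact sequence $0\to N\to L\to M\to0$ in $\cc$ has a connecting morphism $M\to N[1]$ in $\cd$. Every morphism $X\to Y[1]$ arises in this way up to isomorphism: write it as a roof and take a mapping cone.

Let $U_{A,i}$ be the stalk complex with $A$ in degree $i$. Let $K_{A,i}$ be the complex $A\xrightarrow{1}A$ in degrees $i-1$ and $i$; for $t=1$ its component is $A\oplus A$. The exact functor $M\mapsto M^i$ has the exact right adjoint $K_{-,i}$ and the exact left adjoint $K_{-,i+1}$. Hence
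\begin{equation}\label{adj}
\Ext^p_\cc(M,K_{A,i})\cong\Ext^p_\ca(M^i,A),\qquad
\Ext^p_\cc(K_{A,i},M)\cong\Ext^p_\ca(A,M^{i-1}).
\end{equation}
Each complex $M$ fits in exact sequences
\begin{gather}
0\to M\to C_M\to M[1]\to0,\qquad C_M=\textstyle\bigoplus_iK_{M^i,i},\label{cone}\\
0\to\Ker d\to M\to M/\Ker d\to0.\label{cycles}
\end{gather}
The end terms of \eqref{cycles} have zero differential, so they are sums of stalk complexes. A quasi-isomorphism $M\to N$ factors as
\begin{equation}\label{factor}
M\to N\oplus C_M\to N,
\end{equation}
a monomorphism with acyclic cokernel followed by an epimorphism with acyclic kernel.

Put $\Gamma_t=K_0(\ca)^{\Z/t}$, and write $a\be_i$ for the element with entry $a$ in place $i$ and zero elsewhere. For $\alpha,\beta\in\Gamma_t$ set $(\sigma\alpha)^i=\alpha^{i+1}$ and $\langle\alpha,\beta\rangle=\sum_i\langle\alpha^i,\beta^i\rangle$. This form is $\sigma$-invariant. A complex $M$ has three classes in $\Gamma_t$,
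\[
\bm(M)=(\widehat{M^i})_i,\qquad \bh(M)=(\widehat{H^i(M)})_i,\qquad \bb(M)=(\widehat{\im d^{i-1}})_i,
\]
and they satisfy $\bm(M)=\bh(M)+(1+\sigma)\bb(M)$.

\subsection{Extensions of complexes and derived morphisms}

\begin{lemma}\label{acyclic}
Let $K\in\cc$ be acyclic. For $A\in\ca$, $j\in\Z/t$ and all $p$,
\[
\Ext^p_\cc(U_{A,j},K)\cong\Ext^p_\ca(A,\im d_K^{j-1}),\qquad
\Ext^p_\cc(K,U_{A,j})\cong\Ext^p_\ca(\im d_K^{j},A).
\]
For any $M\in\cc$, the spaces $\bigoplus_p\Ext^p_\cc(M,K)$ and $\bigoplus_p\Ext^p_\cc(K,M)$ are finite-dimensional. Their Euler characteristics are $\langle\bm(M),\bb(K)\rangle$ and $\langle\sigma\bb(K),\bm(M)\rangle$ respectively.
\end{lemma}

\begin{proof}
Write $Z^jK=\Ker d^j_K=\im d^{j-1}_K$. The exact functor $U_{-,j}$ and the inclusion $U_{Z^jK,j}\to K$ give maps
\[
\theta^p_K:\Ext^p_\ca(A,Z^jK)\to\Ext^p_\cc(U_{A,j},K).
\]
The functor $Z^j$ preserves short exact sequences of acyclic complexes, and the maps $\theta^p$ commute with the resulting connecting maps. They are bijective for $K=K_{B,i}$: for $i=j$ they are inverse to \eqref{adj}, and for $i\neq j$ both sides vanish.

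Suppose that $\theta^{p-1}$ is bijective for all acyclic complexes, as is the case for $p=0$. Compare the long exact sequences of $0\to K\to C_K\to K[1]\to0$. The four lemma shows that $\theta^p_K$ is injective. Since $K$ is arbitrary, $\theta^p_{K[1]}$ is injective too, and the five lemma shows that $\theta^p_K$ is bijective. This proves the first isomorphism, and the second is dual. The remaining assertions follow from \eqref{F} and \eqref{cycles}.
\end{proof}

Let $\ce=\cd^b(\cc)$, with suspension $\Sigma$. Taking total complexes gives a triangle functor $\Tot:\ce\to\cd$ which is the identity on objects of $\cc$. It induces maps
\[
\psi^p:\Ext^p_\cc(M,N)\to\Hom_\cd(M,N[p]),
\]
compatible up to sign with the long exact sequences in both variables.

\begin{proposition}\label{compare}
Let $M,N\in\cc$. The spaces $\Ext^p_\cc(M,N)$ are finite-dimensional. Let $s\geq0$ be such that $\Ext^p_\ca(M^i,N^j)=0$ for all $p>s$ and all $i,j$. Then $\psi^s$ is surjective and $\psi^p$ is bijective for $p>s$. In particular, $\cd$ is Hom-finite.
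\end{proposition}

\begin{proof}
The first assertion follows by induction on $p$ from \eqref{adj} and the sequence \eqref{cone} for $M[-1]$. Let $\cn\subset\ce$ be the thick subcategory generated by the acyclic objects of $\cc$. It is killed by $\Tot$.

\emph{Step 1. The functor $\Tot:\ce/\cn\to\cd$ is an equivalence.} By \eqref{cone} we have $\Sigma M\cong M[1]$ in $\ce/\cn$. Let $X_a\to X_{a+1}\to\dots\to X_b$ be an object of $\ce$ with $a<b$. Add $C_{X_a}$ to $X_{a+1}$, and add the inclusion $X_a\to C_{X_a}$ to the first differential. The new object is isomorphic to the old one in $\ce/\cn$. Its first differential is injective, so it is quasi-isomorphic to a shorter complex. Hence every object of $\ce/\cn$ is isomorphic to an object of $\cc$. It follows that $\Tot$ kills no nonzero object of $\ce/\cn$. By \eqref{factor}, quasi-isomorphisms in $\cc$ become invertible in $\ce/\cn$, so $\Tot$ is full. It is clearly dense.

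Faithfulness follows by Rickard's argument \cite{Ric}. Suppose $\Tot f=0$, and let $g$ follow $f$ in a triangle. Then $\Tot g$ is a split monomorphism, so by fullness $\Tot(hg)=1$ for some $h$. The cone of $hg$ is killed by $\Tot$, so $hg$ is invertible. Since $gf=0$, we get $f=0$.

\emph{Step 2.} Put $M_n=\Sigma^{-n}(M[n])$. The sequences \eqref{cone} give a tower $\dots\to M_1\to M_0=M$ whose maps have cones in $\cn$. There are only finitely many complexes $M[n]$. So Lemma \ref{acyclic} shows that, for each $K\in\cn$, we have $\Hom_\ce(M_n,K)=0$ for large $n$. Consequently, any morphism $M'\to M$ with cone in $\cn$ is a factor of $M_n\to M$ for large $n$. Also, a morphism out of $M_n$ which factors through $\cn$ vanishes on $M_{n'}$ for large $n'$. Together with Step 1, this gives
\[
\Hom_\cd(M,N[p])=\varinjlim_n\Hom_\ce(M_n,\Sigma^pN)=\varinjlim_n\Ext_\cc^{p+n}(M[n],N),
\]
and $\psi^p$ is the canonical map from the term $n=0$.

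\emph{Step 3.} The transition maps $\Ext^r_\cc(M[n],N)\to\Ext^{r+1}_\cc(M[n+1],N)$ are the connecting maps of \eqref{cone}. By \eqref{adj} we have $\Ext^r_\cc(C_{M[n]},N)=0$ for $r>s$. So they are surjective for $r\geq s$ and injective for $r>s$. This proves the assertion on $\psi^p$. An integer $s$ as in the statement exists by \eqref{F}, and taking $p>s$ divisible by $2t$ shows that $\cd$ is Hom-finite.
\end{proof}

\begin{remark}
Condition \eqref{F} is also necessary for $\cd$ to be Hom-finite. Reducing degrees modulo $t$ gives a functor $\cd^b(\ca)\to\cd$, and regarding a periodic complex as an unbounded one gives a functor $\cd\to\cd(\ca)$. Their composite sends a complex to the direct sum of its translates by multiples of $t$. Taking components shows that $\bigoplus_{p\equiv j\ (t)}\Ext^p_\ca(A,B)$ embeds in $\Hom_\cd(U_{A,0},U_{B,-j})$.
\end{remark}

\subsection{The relative Euler form}
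For a morphism $\delta:X\to Y[1]$ and an object $Z$ of a Hom-finite triangulated category, put
\begin{align*}
\rho(\delta,Z)&=\rk\big(\Hom(Y,Z)\to\Hom(X,Z[1]),\ f\mapsto f[1]\delta\big),\\
\lambda(Z,\delta)&=\rk\big(\Hom(Z,X)\to\Hom(Z,Y[1]),\ f\mapsto \delta f\big).
\end{align*}
For $M,N\in\cc$ define the \emph{relative Euler form}
\[
\chi(M,N)=\dim\Hom_\cc(M,N)+\sum_{p\geq1}(-1)^p\big(\dim\Ext^p_\cc(M,N)-\dim\Hom_\cd(M,N[p])\big).
\]
The sum is finite by Proposition \ref{compare}.

\begin{proposition}\label{euler}
\textup{(1)} If $K$ is acyclic, then $\chi(K,M)=\langle\sigma\bb(K),\bm(M)\rangle$ and $\chi(M,K)=\langle\bm(M),\bb(K)\rangle$.

\textup{(2)} If $0\to N\to L\to M\to0$ is exact with connecting morphism $\delta$, then
\begin{align*}
\chi(M,Z)+\chi(N,Z)-\chi(L,Z)&=\rho(\delta,Z),\\
\chi(Z,M)+\chi(Z,N)-\chi(Z,L)&=\lambda(Z,\delta).
\end{align*}
\end{proposition}

\begin{proof}
Part (1) is Lemma \ref{acyclic}. For the first identity in (2), let $r_p$ and $r'_p$ be the ranks of the connecting maps from degree $p$ to degree $p+1$ in the long exact sequences of $\Ext^*_\cc(-,Z)$ and $\Hom_\cd(-,Z[*])$. For large $n$ the left side equals
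\[
r_0+\sum_{p=1}^n(-1)^p\big((r_{p-1}+r_p)-(r'_{p-1}+r'_p)\big)=r_0'+(-1)^n(r_n-r'_n).
\]
Here $r_n=r_n'$ by Proposition \ref{compare}, and $r_0'=\rho(\delta,Z)$. The same calculation in the other variable gives the second identity.
\end{proof}

\section{Semi-derived Ringel-Hall algebras}\label{semi}

\subsection{Hall data}
Let $\ct$ be a Hom-finite triangulated category and $G$ its split Grothendieck group. Direct summands cancel in $\ct$, because its idempotent completion is Krull--Schmidt. For $\delta:X\to Y[1]$ choose a triangle $Y\to L_\delta\to X\xrightarrow{\delta}Y[1]$ and put
\[
\partial\delta=X+Y-L_\delta\in G.
\]
The functions $\rho(\delta,-)$ and $\lambda(-,\delta)$ extend additively to $G$. Consider two triangles
\[
Y\xrightarrow{f}L_a\xrightarrow{g}X\xrightarrow{a}Y[1],\qquad
Z\xrightarrow{f'}L_b\xrightarrow{g'}Y\xrightarrow{b}Z[1],
\]
and morphisms $\delta:L_a\to Z[1]$ and $\eta:X\to L_b[1]$. We call $(a,\delta,b,\eta)$ \emph{compatible} if
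\[
\delta f=b,\qquad g'[1]\eta=a,\qquad f'[1]\delta=\eta g.
\]

\begin{lemma}[cf.\ {\cite[Lemma 2.3]{CDX}}]\label{octa}
If $(a,\delta,b,\eta)$ is compatible, then $L_\delta\cong L_\eta$. For any homological functor $H$ from $\ct$ to an abelian category, the objects $\im H(a)\oplus\im H(\delta)$ and $\im H(b)\oplus\im H(\eta)$ have the same class in the Grothendieck group.
\end{lemma}

\begin{proof}
Put $w=f'[1]\delta=\eta g$. The octahedral axiom for the two factorizations gives triangles
\[
L_\delta[1]\to\Cone(w)\to Y[1]\to L_\delta[2],\qquad
Y[1]\to\Cone(w)\to L_\eta[1]\to Y[2].
\]
Up to sign, the last map of the first triangle is $b[1]=\delta[1]f[1]$ followed by the canonical map $Z[2]\to L_\delta[2]$. The last map of the second is the canonical map $L_\eta[1]\to X[1]$ followed by $a[1]=g'[2]\eta[1]$. Both are zero. Hence $L_\delta\oplus Y\cong L_\eta\oplus Y$, and so $L_\delta\cong L_\eta$.

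Next, $\im H(\delta)$ contains $\im H(b)=\Ker H(f'[1])$, with quotient $\im H(w)$. Also $H(g'[1])$ maps $\im H(\eta)$ onto $\im H(a)$, with kernel $H(\eta)(\Ker H(a))=\im H(w)$. The second assertion follows.
\end{proof}

\begin{definition}\label{datum}
A \emph{Hall datum} $(\Gamma,\df,\omega)$ on $\ct$ consists of an abelian group $\Gamma$ and the following.
\begin{itemize}
\item[(i)] A $\Gamma$-valued function $\df$ on isomorphism classes of morphisms $X\to Y[1]$, which vanishes on zero morphisms and satisfies $\df(a)+\df(\delta)=\df(b)+\df(\eta)$ for all compatible quadruples.
\item[(ii)] A biadditive $\Q$-valued form $\omega$ on $G\oplus\Gamma$ such that, for all $\delta$, $Z$ and $\gamma$,
\[
\omega\big((\partial\delta,-\df(\delta)),(Z,\gamma)\big)=\rho(\delta,Z),\qquad
\omega\big((Z,\gamma),(\partial\delta,-\df(\delta))\big)=\lambda(Z,\delta).
\]
\end{itemize}
Its \emph{Hall algebra} has a basis of symbols $[X,\alpha]$, with $X\in\Iso(\ct)$ and $\alpha\in\Gamma$, and multiplication
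\begin{equation}\label{product}
[X,\alpha]\diamond[Y,\beta]=q^{-\omega((X,\alpha),(Y,\beta))}\sum_{\delta\in\Hom_\ct(X,Y[1])}[L_\delta,\alpha+\beta+\df(\delta)].
\end{equation}
Adding to $\omega$ a bilinear form on $K_0(\ct)$ gives another Hall datum, called a \emph{twist} of the first.
\end{definition}

\begin{proposition}[cf.\ {\cite[Theorem 3.2]{CDX}}]\label{assoc}
The multiplication \eqref{product} is associative, with unit $[0,0]$.
\end{proposition}

\begin{proof}
The assertion on the unit is clear. Let $x=(X,\alpha)$, $y=(Y,\beta)$, $z=(Z,\gamma)$. Put $\mu=\alpha+\beta+\gamma$ and $E=\omega(x,y)+\omega(x,z)+\omega(y,z)$. By (ii),
\begin{align*}
q^E([x]\diamond[y])\diamond[z]&=\sum_{a:X\to Y[1]}q^{\rho(a,Z)}\sum_{\delta:L_a\to Z[1]}[L_\delta,\mu+\df(a)+\df(\delta)],\\
q^E[x]\diamond([y]\diamond[z])&=\sum_{b:Y\to Z[1]}q^{\lambda(X,b)}\sum_{\eta:X\to L_b[1]}[L_\eta,\mu+\df(b)+\df(\eta)].
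\end{align*}
Group the first sum by $a$ and $b=\delta f$, and the second by $b$ and $a=g'[1]\eta$. In both cases the pairs that occur are those with $b[1]a=0$.

Fix such a pair and choose $\eta_0$ with $g'[1]\eta_0=a$. Completing $(-\eta_0[-1],1_Y)$ to a morphism of the rotated triangles gives $\delta_0$ such that $(a,\delta_0,b,\eta_0)$ is compatible. For $\xi\in\Hom(X,Z[1])$ put $\delta_\xi=\delta_0+\xi g$ and $\eta_\xi=\eta_0+f'[1]\xi$. Then $(a,\delta_\xi,b,\eta_\xi)$ is again compatible. By the long exact sequences, $\delta_\xi$ runs exactly $q^{\rho(a,Z)}$ times through the solutions of $\delta f=b$, and $\eta_\xi$ runs exactly $q^{\lambda(X,b)}$ times through the solutions of $g'[1]\eta=a$. So both contributions of $(a,b)$ are sums over $\xi$. They agree term by term, by Lemma \ref{octa} and (i).
\end{proof}

The elements $K_\gamma=[0,\gamma]$ span a quantum torus, and
\begin{equation}\label{torus}
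\begin{split}
K_\gamma\diamond[X,\alpha]&=q^{-\omega((0,\gamma),(X,\alpha))}[X,\alpha+\gamma],\\
[X,\alpha]\diamond K_\gamma&=q^{-\omega((X,\alpha),(0,\gamma))}[X,\alpha+\gamma].
\end{split}
\end{equation}
Thus the Hall algebra is free over this torus, with basis indexed by $\Iso(\ct)$.

\subsection{Definition of the semi-derived Ringel-Hall algebra}
We now take $\ct=\cd$ and $\Gamma=\Gamma_t$. For $\delta:X\to Y[1]$, let $\df(\delta)^i$ be the class of the image of $H^{i-1}(X)\to H^i(Y)$. By Lemma \ref{octa} this function satisfies (i). The long exact homology sequence gives
\begin{equation}\label{hd}
\bh(\partial\delta)=(1+\sigma)\df(\delta).
\end{equation}
Hence the homomorphism $\bm:G\oplus\Gamma_t\to\Gamma_t$ defined by $\bm(X,\alpha)=\bh(X)+(1+\sigma)\alpha$ kills all the elements $(\partial\delta,-\df(\delta))$.

For $M\in\cc$ put $\overline M=(M,\bb(M))$, so that $\bm(\overline M)=\bm(M)$. Let $0\to N\to L\to M\to0$ be exact with connecting morphism $\delta$. The surjection $\im d_L^{i-1}\to\im d_M^{i-1}$ has kernel $N^i\cap\im d_L^{i-1}$. The quotient of this kernel by $\im d_N^{i-1}$ is $\Ker(H^i(N)\to H^i(L))$. Therefore
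\begin{equation}\label{bd}
\bb(L)=\bb(M)+\bb(N)+\df(\delta),\qquad\text{so}\qquad \overline M+\overline N-\overline L=(\partial\delta,-\df(\delta)).
\end{equation}

\begin{proposition}\label{weight}
There is a unique biadditive form $\omega$ on $G\oplus\Gamma_t$ such that $\omega(\overline M,\overline N)=\chi(M,N)$ for all $M,N\in\cc$ and
\begin{equation}\label{omegaK}
\omega((0,\gamma),x)=\langle\sigma\gamma,\bm(x)\rangle,\qquad\omega(x,(0,\gamma))=\langle\bm(x),\gamma\rangle.
\end{equation}
The triple $(\Gamma_t,\df,\omega)$ is a Hall datum on $\cd$.
\end{proposition}

\begin{proof}
Uniqueness is clear. Put
\[
\omega_0(M,N)=\chi(M,N)-\langle\sigma\bb(M),\bm(N)\rangle-\langle\bh(M),\bb(N)\rangle.
\]
Replace $M$ by an extension of $M$ and an acyclic complex $K$, in either order. By Proposition \ref{euler} and \eqref{bd}, the first two terms change by opposite amounts and the third does not change. If we do the same to $N$, then $\omega_0$ changes by
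\[
\langle(1+\sigma)\bb(M),\bb(K)\rangle-\langle\sigma\bb(M),(1+\sigma)\bb(K)\rangle=0.
\]
By \eqref{factor}, $\omega_0$ depends only on isomorphism classes in $\cd$. It is additive on direct sums, so we may define
\[
\omega((X,\alpha),(Y,\beta))=\omega_0(X,Y)+\langle\sigma\alpha,\bm(Y,\beta)\rangle+\langle\bh(X),\beta\rangle.
\]
This form has the stated values. It remains to check (ii), and it is enough to test against the elements $\overline Z$ and $(0,\gamma)$. For the former use \eqref{bd} and Proposition \ref{euler}(2). For the latter use \eqref{omegaK} and \eqref{hd}.
\end{proof}

\begin{definition}
The \emph{semi-derived Ringel-Hall algebra} $\SDH_{\Z/t}(\ca)$ is the Hall algebra of $(\Gamma_t,\df,\omega)$. For a complex $M$ we write $[M]=[M,\bb(M)]$.
\end{definition}

\subsection{Comparison with the Ringel-Hall algebra of complexes}
The Ringel-Hall algebra $\ch(\cc)$ has basis $\Iso(\cc)$ and multiplication
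\begin{equation}\label{RH}
[M]\diamond[N]=\sum_{L\in\Iso(\cc)}\frac{|\Ext^1_\cc(M,N)_L|}{|\Hom_\cc(M,N)|}[L],
\end{equation}
where the subscript selects the extensions with middle term $L$. Let $J$ be the ideal generated by the differences $[M]-[M']$ such that $M$ and $M'$ have isomorphic homology and $\bb(M)=\bb(M')$. For hereditary $\ca$, the algebra of \cite[Definition 3.3]{LinP} is the localization $\ch'$ of $\ch(\cc)/J$ at the classes of acyclic complexes.

We use two results of Lin and Peng on hereditary categories. First, every object of $\cd$ is isomorphic to its homology, regarded as a complex with zero differential \cite[Proposition 2.2]{LinP}. Second, $\ch'$ has a basis consisting of the products $K_{\alpha^0,0}\diamond\dots\diamond K_{\alpha^{t-1},t-1}\diamond[\bigoplus_iU_{A^i,i}]$, with $\alpha^i\in K_0(\ca)$ and $A^i\in\Iso(\ca)$ \cite[Theorem 3.12]{LinP}. Here $K_{\widehat A-\widehat B,i}$ is a nonzero multiple of $[K_{A,i}]\diamond[K_{B,i}]^{-1}$.

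\begin{proposition}\label{agree}
If $\Ext^p_\ca(M^i,N^j)=0$ for all $p\geq2$ and all $i,j$, then \eqref{RH} holds in $\SDH_{\Z/t}(\ca)$. If $\ca$ is hereditary, then $[M]\mapsto[M]$ induces an isomorphism $\ch'\cong\SDH_{\Z/t}(\ca)$.
\end{proposition}

\begin{proof}
By Proposition \ref{compare} with $s=1$, the map $\psi^1$ is surjective and
\[
q^{\chi(M,N)}=|\Hom_\cc(M,N)|/|\Ker\psi^1|.
\]
By \eqref{bd}, an extension with middle term $L$ and image $\delta$ under $\psi^1$ satisfies $[L]=[L_\delta,\bb(M)+\bb(N)+\df(\delta)]$. Thus \eqref{product} is \eqref{RH}.

If $\ca$ is hereditary, we obtain a homomorphism $\ch(\cc)\to\SDH_{\Z/t}(\ca)$. It kills $J$ by the first result recalled above, and it sends acyclic complexes to units. The induced map sends the above basis of $\ch'$ to nonzero multiples of the elements $[\bigoplus_iU_{A^i,i},\alpha]$, and these form our basis.
\end{proof}

The first assertion also applies to complexes of projectives over any $\ca$, on which we recover the multiplication used by Bridgeland. The presentation by $J$, however, is confined to the hereditary case.

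\begin{proposition}\label{collapse}
If $\ca$ is not hereditary, then $\ch(\cc)/J$ becomes zero when the classes of acyclic complexes are inverted.
\end{proposition}

\begin{proof}
Choose $A,B$ with $\Ext^2_\ca(A,B)\neq0$, and let $A'$ be the degree $0$ component of $K_{A,0}$, that is, $A$ or $A\oplus A$. A nonzero Yoneda class in $\Ext^2_\ca(A',B)$ provides an exact sequence $0\to B\to E\to F\to0$ whose connecting map $\Ext^1_\ca(A',F)\to\Ext^2_\ca(A',B)$ is nonzero. The function $n(W)=\dim\Hom_\ca(A',W)-\dim\Ext^1_\ca(A',W)$ therefore satisfies $n(E)\neq n(B\oplus F)$. By \eqref{adj} and \eqref{bd},
\[
[K_{A,0}]\diamond[K_{W,0}]\equiv q^{-n(W)}[K_{A\oplus W,0}]\pmod J.
\]
Modulo $J$ the class $[K_{W,0}]$ depends only on $\widehat W$. Comparing $W=E$ with $W=B\oplus F$ gives $[K_{A\oplus E,0}]\in J$.
\end{proof}

\section{Derived Hall algebras of relative derived categories}\label{derived}

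\subsection{Minimal Hall data}
Let $\ct$ again be any Hom-finite triangulated category.

\begin{lemma}[{\cite[Proposition 2.2]{CDX}}]\label{recip}
For any $\delta:X\to Y[1]$ and $\eta:X'\to Y'[1]$ we have $\rho(\delta,\partial\eta)=\lambda(\partial\delta,\eta)$.
\end{lemma}

\begin{proof}
Extend the two triangles to sequences $\dots\to W_{i+1}\to W_i\to\cdots$ and $\dots\to V_j\to V_{j+1}\to\cdots$, where
\[
(W_0,W_{-1},W_{-2})=(Y,L_\delta,X),\qquad (V_{-2},V_{-1},V_0)=(Y',L_\eta,X'),
\]
$W_{i-3}=W_i[1]$ and $V_{j+3}=V_j[1]$. The spaces $E_{i,j}=\Hom(W_i,V_j)$ form a commutative grid with exact rows and columns. Let $h_{i,j}$, $v_{i,j}$, $s_{i,j}$ be the ranks of the maps from $E_{i,j}$ to $E_{i+1,j}$, $E_{i,j+1}$, $E_{i+1,j+1}$. Let $n_{i,j}$ be the dimension of the intersection of the kernels of the first two maps. By exactness,
\[
h_{i,j}=s_{i,j}+n_{i+1,j},\qquad v_{i,j}=s_{i,j}+n_{i,j+1},\qquad h_{i,j}+h_{i-1,j}=v_{i,j}+v_{i,j-1}.
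\]
Hence $n_{i+1,j}-s_{i,j-1}=n_{i,j+1}-s_{i-1,j}$. This number thus depends only on $i+j$; call it $z_{i+j}$. Then $h_{i,j}=s_{i,j}+s_{i,j-1}+z_{i+j}$ and $v_{i,j}=s_{i,j}+s_{i-1,j}+z_{i+j}$, so
\begin{align*}
\rho(\delta,\partial\eta)&=h_{0,0}-h_{0,-1}+h_{0,-2}=s_{0,0}+s_{0,-3}+z_0-z_{-1}+z_{-2},\\
\lambda(\partial\delta,\eta)&=v_{0,0}-v_{-1,0}+v_{-2,0}=s_{0,0}+s_{-3,0}+z_0-z_{-1}+z_{-2}.
\end{align*}
The shift functor gives $s_{0,-3}=s_{-3,0}$.
\end{proof}

Let $F$ be the $\Q$-vector space with basis the isomorphism classes of morphisms $X\to Y[1]$, and let $G_\Q=G\otimes\Q$. Extend $\partial$, $\rho$ and $\lambda$ linearly. The map $\partial:F\to G_\Q$ has cokernel $K_0(\ct)\otimes\Q$; denote its kernel by $R$. Put
\[
\nu(x)=\big(\rho(x,-),\lambda(-,x)\big)\in G_\Q^*\oplus G_\Q^*\quad(x\in F),\qquad\kappa(\ct)=\nu(R).
\]
Let $(\Gamma,\df,\omega)$ be a Hall datum in which $\Gamma$ is a $\Q$-vector space. For $x\in R$, condition (ii) gives
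\begin{equation}\label{nu}
\rho(x,Z)=-\omega\big((0,\df(x)),(Z,\gamma)\big),\qquad\lambda(Z,x)=-\omega\big((Z,\gamma),(0,\df(x))\big).
\end{equation}
So $\df(x)\mapsto\nu(x)$ is a well-defined surjection $\df(R)\to\kappa(\ct)$, and $\Gamma$ cannot be smaller than $\kappa(\ct)$. We call the datum \emph{minimal} if $\Gamma=\df(R)$ and this surjection is bijective. Any datum with $\Gamma=0$ is minimal.

\begin{theorem}\label{minimal}
\textup{(1)} Every Hom-finite triangulated category $\ct$ has a minimal Hall datum. The Hall algebras of any two minimal data become isomorphic after twisting one of them.

\textup{(2)} If $K_0(\ct)$ is torsion, then $\kappa(\ct)=0$, and there is a unique biadditive form $c:G\times G\to\Q$ such that
\begin{equation}\label{c}
c(\partial\delta,Z)=\rho(\delta,Z),\qquad c(Z,\partial\delta)=\lambda(Z,\delta)
\end{equation}
for all $\delta$ and $Z$. The vector space with basis $\{u_X\mid X\in\Iso(\ct)\}$ is then an associative algebra under
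\begin{equation}\label{DH}
u_Xu_Y=q^{-c(X,Y)}\sum_{\delta\in\Hom_\ct(X,Y[1])}u_{L_\delta}.
\end{equation}
\end{theorem}

\begin{proof}
(1) Put $\Gamma=\kappa(\ct)$ and extend $\nu|_R$ to a linear map $\df:F\to\Gamma$. Zero morphisms lie in $R\cap\Ker\nu$. So does $a+\delta-b-\eta$ for any compatible quadruple, by Lemma \ref{octa} applied to the covariant and contravariant Hom functors. Thus (i) holds.

Let $V=G_\Q\oplus\Gamma$, and let $W\subset V$ consist of the elements $(\partial x,-\df(x))$ with $x\in F$. If such an element is zero, then $x\in R$ and $\nu(x)=0$. Therefore the formulas in (ii) define bilinear maps on $W\times V$ and on $V\times W$. They agree on $W\times W$ by Lemma \ref{recip}. Choose a complement $W'$ of $W$ in $V$, and extend them by zero on $W'\times W'$. This gives a minimal datum.

Now take two minimal data $(\df,\omega)$ and $(\df',\omega')$, and identify both groups with $\kappa(\ct)$. Then $\df'-\df$ vanishes on $R$, so it equals $\phi\partial$ for some linear map $\phi:G_\Q\to\kappa(\ct)$. The automorphism $\Psi(g,\gamma)=(g,\gamma-\phi(g))$ of $V$ takes $(\partial\delta,-\df(\delta))$ to $(\partial\delta,-\df'(\delta))$. Hence $\omega''=\omega'(\Psi-,\Psi-)$ satisfies (ii) for $\df$, and $[x]\mapsto[\Psi x]$ is an isomorphism between the algebras of $(\df,\omega'')$ and $(\df',\omega')$. The form $\omega''-\omega$ vanishes on $W\times V$ and $V\times W$. Since $W$ contains $0\oplus\df(R)=0\oplus\Gamma$, we have $V/W=K_0(\ct)\otimes\Q$. So $\omega''$ is a twist of $\omega$.

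(2) Here $\partial:F\to G_\Q$ is surjective. For $x\in R$ and $y\in F$, Lemma \ref{recip} gives $\rho(x,\partial y)=\lambda(\partial x,y)=0$ and $\lambda(\partial y,x)=\rho(y,\partial x)=0$. Thus $\nu(x)=0$, and $\kappa(\ct)=0$. The form $c$ exists by (1), and it is unique because $\partial$ is surjective. Associativity is Proposition \ref{assoc}.
\end{proof}

We call the Hall algebra of a minimal datum the \emph{derived Hall algebra} of $\ct$ and denote it by $\DHa(\ct)$. This agrees with the known cases. If $\Hom(X[i],Y)=0$ for large $i$, then $\sum_{i\geq0}(-1)^i\dim\Hom(X[i],Y)$ satisfies \eqref{c}, and \eqref{DH} is the product of \cite{T,XX} in a rescaled basis.

Next let $t$ be odd, and put
\[
c_t(X,Y)=\frac12\sum_{i=0}^{t-1}(-1)^i\dim\Hom_\ct(X[i],Y).
\]
Formula \eqref{DH} with $c_t$ in place of $c$ is the \emph{Xu--Chen formula}, in the normalization of \cite[Section 4]{LinP}. Applying \eqref{c} to the identity of $X[1]$ gives $c(X,Y)+c(X[1],Y)=\dim\Hom(X,Y)$, whence
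\begin{equation}\label{ct}
c(X,Y)+c(X[t],Y)=2c_t(X,Y).
\end{equation}
If $[t]\cong1$, then $2K_0(\ct)=0$ and $c=c_t$, so $\DHa(\ct)$ is the algebra of \cite{XC}.

\subsection{The Xu--Chen formula on $\cd_{\Z/t}(\ca)$}
Let $t$ be odd. By \eqref{cycles}, $K_0(\cd)$ is generated by stalk complexes, and these are fixed by $[t]$. Hence $2K_0(\cd)=0$ (compare \cite{Sa}), and Theorem \ref{minimal}(2) applies to $\cd$.

\begin{theorem}\label{XCthm}
Let $t$ be odd.

\textup{(1)} We have $c(X,-)=c_t(X,-)$ whenever $X$ has zero differential. Among all real functions on $\Iso(\cd)\times\Iso(\cd)$ with this property, $c$ is the only one for which \eqref{DH} is associative.

\textup{(2)} The following are equivalent:
\begin{itemize}
\item[(a)] the Xu--Chen formula is associative on $\cd$;
\item[(b)] $c=c_t$;
\item[(c)] $X[t]\cong X$ for every $X\in\cd$.
\end{itemize}
They hold if $\ca$ is hereditary or $q$ is even.
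\end{theorem}

\begin{proof}
(1) The first assertion follows from \eqref{ct}. For the second, we begin by showing that right multiplication by $u_Z$ is injective in $\DHa(\cd)$. If $\delta:L\to Z[1]$ is nonzero, the long exact sequences give
\[
\dim\End(L_\delta)\leq\dim\Hom(L_\delta,L\oplus Z)<\dim\End(L\oplus Z),
\]
as in \cite[Lemma 3.4]{CDX}. Given $x=\sum x_Lu_L\neq0$, choose $L$ with $x_L\neq0$ and $\dim\End(L\oplus Z)$ maximal. The coefficient of $u_{L\oplus Z}$ in $xu_Z$ is then $x_Lq^{-c(L,Z)}\neq0$.

Let $c'$ be another function as in the statement, with associative product $*$. Let $X$ and $Y$ have zero differential, and write $u_Xu_Y=\sum a_Lu_L$. Left multiplication by $u_X$, and likewise by $u_Y$, is the same for the two products. So for every $Z$,
\[
0=(u_X*u_Y)*u_Z-u_X*(u_Y*u_Z)=\Big(\sum_La_L\big(q^{c(L,Z)-c'(L,Z)}-1\big)u_L\Big)u_Z.
\]
Hence $c'(L,Z)=c(L,Z)$ whenever $a_L\neq0$. By \eqref{cycles}, every $L$ has $a_L>0$ for suitable $X$ and $Y$.

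(2) Part (1) shows that (a) and (b) are equivalent, and (c) implies (b) by \eqref{ct}. Assume (b), and put $X'=X[t]$. By \eqref{ct} we have $c(X,-)=c(X',-)$. By \eqref{c}, the maps $\Hom(X,\eta)$ and $\Hom(X',\eta)$ have the same rank for every morphism $\eta$.

Let $U=X\oplus X'$ and $S=\End(U)$, and let $e,e'\in S$ be the idempotents of the two summands. For a two-sided ideal $I$ of $S$ with basis $f_1,\dots,f_n$, take $\eta=(f_1,\dots,f_n):U^n\to U$. We obtain $\dim Ie=\dim Ie'$. Applying this to $S$ and to its maximal ideals shows that the projective modules $Se$ and $Se'$ have isomorphic tops. So $Se\cong Se'$, and hence $X\cong X'$.

Finally, (c) holds for even $q$ because $-d=d$. It holds for hereditary $\ca$ because every object is then isomorphic to one with zero differential.
\end{proof}

\begin{example}\label{example}
Let $t$ and $q$ be odd. Let $\Lambda$ be the algebra with radical square zero whose indecomposable projectives are $P_j$ $(j\in\Z/3t)$, and whose radical has a basis given by $3t$ maps
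\[
P_{3i}\to P_{3i+1}\to P_{3i+2}\leftarrow P_{3i+3}\qquad(i\in\Z/t).
\]
The longest path in its quiver has length two, so $\Lambda$ has global dimension two. Let $\ca=\operatorname{mod}\Lambda$. Place $P_{3i+s}$ in degree $i+s$ for $s=0,1,2$, and let $d$ be the sum of the $3t$ maps. This defines a complex $M\in\cc$.

Suppose that $M\cong M[t]=(M,-d)$ in $\cd$. Extensions of a complex of projectives split in each degree, so by Proposition \ref{compare} with $s=0$, morphisms in $\cd$ out of such a complex are homotopy classes of chain maps. Thus there is a homotopy equivalence $g$ with $gd=-dg$. Since $d$ is radical, $g$ acts on each $P_j$, modulo the radical, by a scalar $g_j\neq0$. Since the radical has square zero, $g_{j+1}=-g_j$ for all $j\in\Z/3t$. This is impossible, as $3t$ and $q$ are odd. Hence the Xu--Chen formula is not associative on $\cd_{\Z/t}(\operatorname{mod}\Lambda)$.
\end{example}

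\section{Main result}\label{main}

\subsection{Extended semi-derived Ringel-Hall algebras}
Let $\Gamma_\Q=\Gamma_t\otimes\Q$. Let $\frac12\Gamma_t$ be a copy of $\Gamma_t$ whose elements are written $\alpha/2$. There are natural homomorphisms
\[
\Gamma_t\to\tfrac12\Gamma_t\to\Gamma_\Q,
\]
the first being $\alpha\mapsto(2\alpha)/2$. The form $\omega$ extends to $G\oplus\Gamma_\Q$, where \eqref{omegaK} remains valid, and it pulls back to $G\oplus\frac12\Gamma_t$. Together with the images of $\df$, these forms give Hall data with groups $\frac12\Gamma_t$ and $\Gamma_\Q$. We denote their Hall algebras by $\SDH_{\Z/t,\frac12}(\ca)$ and $\SDH_{\Z/t,\Q}(\ca)$.

Let $\T\subset\SDH_{\Z/t}(\ca)$ and $\T_{\frac12}\subset\SDH_{\Z/t,\frac12}(\ca)$ be the quantum tori. By \eqref{torus},
\[
\SDH_{\Z/t,\frac12}(\ca)=\T_{\frac12}\otimes_\T\SDH_{\Z/t}(\ca).
\]
For hereditary $\ca$ this is the extended algebra of \cite[Definition 5.3]{LinP}, where $K_{a\be_i/2}$ is written $\sqrt{K_{a,i}}$.

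\subsection{Embedding theorems}
For odd $t$ put $\tau=\sum_{n=0}^{t-1}(-\sigma)^n$, so that $(1+\sigma)\tau=2$.

\begin{theorem}\label{odd}
Let $t$ be odd, and let $\ca$ be any abelian category satisfying \eqref{F}. The map
\[
\iota:\DHa(\cd_{\Z/t}(\ca))\to\SDH_{\Z/t,\frac12}(\ca),\qquad u_X\mapsto[X,-\tau\bh(X)/2],
\]
is an embedding of algebras. Its image commutes with $\T_{\frac12}$, and multiplication gives an isomorphism of algebras
\[
\T_{\frac12}\otimes_\R\DHa(\cd_{\Z/t}(\ca))\xrightarrow{\ \sim\ }\SDH_{\Z/t,\frac12}(\ca).
\]
The exponent in \eqref{DH} is given, for complexes $M$ and $N$, by
\[
c(M,N)=\chi(M,N)-\frac12\sum_{i\in\Z/t}\sum_{n=0}^{t-1}(-1)^n\langle\widehat{M^i},\widehat{N^{i+n}}\rangle.
\]
\end{theorem}

\begin{proof}
Put $\varphi(X)=-\tau\bh(X)/2$, and define $\Theta:G\to G\oplus\frac12\Gamma_t$ by $\Theta(X)=(X,\varphi(X))$. By \eqref{hd} we have $\tau\bh(\partial\delta)=2\df(\delta)$, so
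\[
\Theta(\partial\delta)=(\partial\delta,-\df(\delta)).
\]
This has two consequences. First, $\varphi(L_\delta)=\varphi(X)+\varphi(Y)+\df(\delta)$ for $\delta:X\to Y[1]$. Second, $\omega(\Theta-,\Theta-)$ satisfies \eqref{c}, so it equals $c$ by the uniqueness in Theorem \ref{minimal}(2). Comparing \eqref{product} with \eqref{DH}, we see that $\iota$ is an algebra homomorphism.

In $\Gamma_\Q$ we have $\bm(\Theta X)=\bh(X)-\frac12(1+\sigma)\tau\bh(X)=0$. By \eqref{omegaK} and \eqref{torus},
\[
K_\gamma\diamond\iota(u_X)=[X,\varphi(X)+\gamma]=\iota(u_X)\diamond K_\gamma\qquad(\gamma\in\tfrac12\Gamma_t).
\]
Hence multiplication is an algebra homomorphism which is bijective on bases. In particular $\iota$ is injective.

Finally, $\overline M=\Theta(M)+(0,\frac12\tau\bm(M))$ in $G\oplus\Gamma_\Q$. Using \eqref{omegaK} and $\bm\Theta=0$, we get $\chi(M,N)=c(M,N)+\frac12\langle\bm(M),\tau\bm(N)\rangle$, which is the last assertion.
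\end{proof}

\begin{remark}
We have $\varphi(U_{A,i})=\sum_{r=1}^t(-1)^r\widehat A\be_{i+r}/2$. By \eqref{torus} and \eqref{omegaK},
\[
\iota(u_{U_{A,i}})=q^{-\epsilon\langle\widehat A,\widehat A\rangle}K_{-\widehat A\be_{i+1}/2}\diamond K_{\widehat A\be_{i+2}/2}\diamond\dots\diamond K_{-\widehat A\be_{i+t}/2}\diamond[U_{A,i}],
\]
where $\epsilon=\frac12$ for $t=1$ and $\epsilon=\frac14$ for $t>1$. For hereditary $\ca$, Proposition \ref{agree} and Theorem \ref{XCthm} therefore identify $\iota$ with the embedding of \cite[Theorem 5.6]{LinP}.
\end{remark}

Now let $t$ be even. Since $\sigma$ has finite order,
\[
\Gamma_\Q=\Gamma^+\oplus\Gamma^-,\qquad\Gamma^+=\im(1+\sigma),\quad\Gamma^-=\Ker(1+\sigma),
\]
and $1+\sigma$ is invertible on $\Gamma^+$. We denote the components of $\gamma\in\Gamma_\Q$ by $\gamma^\pm$. The two summands are orthogonal in both orders, because the form is $\sigma$-invariant. The map $a\mapsto\tilde a=((-1)^ia)_i$ identifies $K_0(\ca)\otimes\Q$ with $\Gamma^-$. Let $\T^+$ be the span of the $K_\gamma$ with $\gamma\in\Gamma^+$, and let
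\[
\operatorname{Rad}=\{a\in K_0(\ca)\otimes\Q\mid\langle a,-\rangle=0=\langle-,a\rangle\}.
\]
An embedding between the algebras of two Hall data on $\cd$ is called \emph{monomial} if it sends each $[X,\gamma]$ to a multiple of some $[X,\gamma']$. The embedding $\iota$ is of this kind.

\begin{theorem}\label{even}
Let $t$ be even, and let $\ca$ be any abelian category satisfying \eqref{F}.

\textup{(1)} There is a Hall datum on $\cd_{\Z/t}(\ca)$ with group $\Gamma^-\cong K_0(\ca)\otimes\Q$ whose Hall algebra $\ch^-$ embeds monomially in $\SDH_{\Z/t,\Q}(\ca)$, and multiplication gives an isomorphism of algebras
\[
\T^+\otimes_\R\ch^-\xrightarrow{\ \sim\ }\SDH_{\Z/t,\Q}(\ca).
\]

\textup{(2)} We have $\kappa(\cd_{\Z/t}(\ca))\cong(K_0(\ca)\otimes\Q)/\operatorname{Rad}$. The quotient of $\ch^-$ by the central elements $K_{\tilde a}-1$, $a\in\operatorname{Rad}$, is the derived Hall algebra $\DHa(\cd_{\Z/t}(\ca))$ of a minimal datum.

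\textup{(3)} Some twist of $\DHa(\cd_{\Z/t}(\ca))$ embeds monomially in $\SDH_{\Z/t,\Q}(\ca)$ if and only if $\operatorname{Rad}=0$. In that case it can be taken to be the tensor factor $\ch^-$.
\end{theorem}

\begin{proof}
(1) Put $\varphi(X)=-(1+\sigma)^{-1}\bh(X)^+\in\Gamma^+$, and define
\[
\Theta:G\oplus\Gamma^-\to G\oplus\Gamma_\Q,\qquad\Theta(X,\gamma)=(X,\varphi(X)+\gamma).
\]
By \eqref{hd}, $\Theta(\partial\delta,-\df(\delta)^-)=(\partial\delta,-\df(\delta))$. Hence $\df^-$ and $\omega^-=\omega(\Theta-,\Theta-)$ form a Hall datum with group $\Gamma^-$, and $[x]\mapsto[\Theta x]$ embeds its algebra $\ch^-$ in $\SDH_{\Z/t,\Q}(\ca)$. The element $\bm\Theta(X,\gamma)=\bh(X)^-$ is orthogonal to $\Gamma^+$. So for $\gamma'\in\Gamma^+$, formulas \eqref{omegaK} and \eqref{torus} give
\[
K_{\gamma'}\diamond[\Theta(X,\gamma)]=[X,\varphi(X)+\gamma+\gamma']=[\Theta(X,\gamma)]\diamond K_{\gamma'}.
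\]
The decomposition follows.

(2) By \eqref{hd} we have $\df(R)\subset\Gamma^-$. Let $\delta_{A,i}:U_{A,i-1}\to U_{A,i}[1]$ be the identity. Then $\partial\delta_{A,i}=U_{A,i-1}+U_{A,i}$ and $\df(\delta_{A,i})=\widehat A\be_i$. Since $t$ is even, the element
\[
x_A=\sum_{i\in\Z/t}(-1)^i\delta_{A,i}
\]
lies in $R$, and $\df(x_A)=\tilde a$ for $a=\widehat A$. Thus $\df(R)=\Gamma^-$.

For $y=(Y,\gamma)\in G\oplus\Gamma_\Q$ put $b=\sum_i(-1)^i\widehat{H^i(Y)}$. By \eqref{omegaK},
\[
\omega((0,\tilde a),y)=-\langle a,b\rangle,\qquad\omega(y,(0,\tilde a))=\langle b,a\rangle.
\]
Every class in $K_0(\ca)$ occurs as $b$. So by \eqref{nu}, an element $x\in R$ with $\df(x)=\tilde a$ has $\nu(x)=0$ if and only if $a\in\operatorname{Rad}$. This determines $\kappa(\cd)$. The displayed formulas also show that, for $a\in\operatorname{Rad}$, multiplication by $K_{\tilde a}$ on either side sends $[X,\gamma]$ to $[X,\gamma+\tilde a]$, and that $\omega^-$ descends to the quotient of $\Gamma^-$ by these $\tilde a$. The resulting datum is minimal.

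(3) If $\operatorname{Rad}=0$, the assertion follows from (1) and (2). Conversely, let $(\Gamma_0,\df_0,\omega_0')$ be any minimal datum. Suppose that a monomial embedding of its algebra sends $[X,\gamma]$ to a multiple of $[X,\Phi(X,\gamma)]$. By \eqref{torus}, the map $\Phi(0,-)$ is additive, hence $\Q$-linear.

In the product $[U_{A,i-1},0]\diamond[U_{A,i},0]$, the terms whose object is zero come from the invertible morphisms $\delta$. All of these are isomorphic to $\delta_{A,i}$. Comparing these terms in the two algebras gives
\begin{equation}\label{forced}
\Phi(0,\df_0(\delta_{A,i}))=\Phi(U_{A,i-1},0)+\Phi(U_{A,i},0)+\widehat A\be_i.
\end{equation}
The alternating sum over $i$ is $\Phi(0,\df_0(x_A))=\df(x_A)$. Now let $a=\sum n_A\widehat A\in\operatorname{Rad}$ and $x=\sum n_Ax_A$. By (2) we have $\nu(x)=0$, so $\df_0(x)=0$ by minimality. Hence $\tilde a=\df(x)=0$.
\end{proof}

\begin{remark}
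The square roots in Theorem \ref{odd} cannot in general be avoided. For odd $t$, a monomial embedding of $\DHa(\cd)$ in $\SDH_{\Z/t}(\ca)$ would satisfy \eqref{forced} with left side zero. The alternating sum over $i=1,\dots,t$ would give $2\Phi(U_{A,0},0)=-\tau(\widehat A\be_0)$, and this forces $K_0(\ca)=2K_0(\ca)$.
\end{remark}

\begin{remark}
If $\ca$ is the module category of a finite-dimensional algebra of finite global dimension, then the Euler form is nondegenerate. So for every $t\geq1$ the derived Hall algebra of $\cd_{\Z/t}(\ca)$ is a tensor factor of an extended semi-derived Ringel-Hall algebra. By Theorem \ref{minimal}, this factor depends only on the triangulated category $\cd_{\Z/t}(\ca)$: exactly when $t$ is odd, and up to a twist when $t$ is even.
\end{remark}

\end{document}
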